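\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{The optimal recovery threshold of coded matrix multiplication with nonlinear and finely partitioned codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded matrix multiplication, each worker stores fractions $\gamma_A$ and $\gamma_B$ of two matrices, and the master must recover their product from any $\tau$ workers. For $\gamma_A=\gamma_B=1/k$, MatDot codes achieve $\tau=2k-1$. This is known to be optimal among codes that give each worker one linear combination of $k$ fixed blocks. For general codes the known lower bound is $k$, which leaves a gap of a factor of two. We close this gap when the inner dimension of the product is large. Over finite fields, and with at least two stragglers, we determine the entire tradeoff between $\gamma_A$, $\gamma_B$ and $\tau$. The encoders, workers and decoders may be arbitrary functions, provided that the responses are short compared with the inputs. In particular, the optimal threshold for $\gamma_A=1/k_A$ and $\gamma_B=1/k_B$ is $k_A+k_B-1$, and a new finely partitioned code attains it for all $k_A$ and $k_B$. A second argument, based on a linear-algebraic form of Hall's condition, gives the same threshold when there is a single straggler and the workers compute products, and for all smooth codes over the reals. We also show that a restriction on the dimensions is necessary: for wide matrices, nonlinear decoding nearly halves the MatDot threshold.
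\end{abstract}

\section{Introduction}
\label{sec:intro}
Large matrix products are routinely spread over clusters in which some workers are slow or fail. Coded computation guards against these stragglers by giving the workers redundant, encoded inputs \cite{lee,poly}. Its basic figure of merit is the recovery threshold, the least $\tau$ such that every set of $\tau$ responses determines the product.

Suppose that a worker can store a fraction $1/k$ of each matrix. At least $k$ workers are needed merely to hold the inputs, while the MatDot code \cite{matdot} needs $2k-1$. Yu, Maddah-Ali and Avestimehr \cite{yma} proved that $2k-1$ is optimal for a class of linear codes. For general codes they determined the threshold only up to a factor of two. It is thus natural to ask whether the second factor of two in storage is a price of straggler tolerance, or only a price of the codes that have been tried.

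There are two reasons to take the question seriously. First, the threshold does drop to $k$ over the reals if an arbitrarily small error is accepted \cite{jeong}. Second, the linear converse assumes that a worker holds a single combination of $k$ fixed blocks. Das and Ramamoorthy \cite{dr} showed how much freedom is gained by cutting the matrices into many more blocks than the storage fraction requires, and letting each worker multiply several pairs of them. The linear converse does not cover such finely partitioned codes.

We answer the question for these codes as well. The finer view leads to a code with threshold $k_A+k_B-1$ for all storage fractions $1/k_A$ and $1/k_B$. We then prove that neither further partitioning nor nonlinearity lowers this threshold when the matrices are tall.

Section \ref{sec:back} states the model, reviews earlier work and lists our results. Section \ref{sec:prel} collects two facts about entropy. The code appears in Section \ref{sec:scheme}. Sections \ref{sec:two} and \ref{sec:one} give the converses for two or more stragglers and for one straggler. Section \ref{sec:comp} compares the results with those of \cite{yma}, and Section \ref{sec:conc} lists the questions that remain.

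\section{Background and Related Work}
\label{sec:back}
A master node wants $\bfA^T\bfB$, where $\bfA\in\F^{L\times r}$ and $\bfB\in\F^{L\times t}$, and has $n$ workers. We write $[n]=\{1,\dots,n\}$ and take $\gamma_A,\gamma_B\in(0,1]$.

\begin{definition}
\label{def:scheme}
A \emph{scheme} with storage fractions $(\gamma_A,\gamma_B)$, response length $w\geq1$ and threshold $\tau$ consists of the following functions.
\begin{itemize}
\item Encoders $f_i$ and $g_i$ for $i\in[n]$. Worker $i$ stores $f_i(\bfA)$ and $g_i(\bfB)$, which are vectors over $\F$ of fixed lengths at most $\gamma_ALr$ and $\gamma_BLt$.
\item Worker functions $h_i$. Worker $i$ returns $h_i(f_i(\bfA),g_i(\bfB))\in\F^w$.
\item For each set of $\tau$ workers, a decoder that maps their responses to $\bfA^T\bfB$, for all $\bfA$ and $\bfB$.
\end{itemize}
The workers are \emph{bilinear} if each returned symbol is a bilinear form in the two stored vectors.
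\end{definition}

No structure is imposed on these functions unless we say so. The two matrices are encoded separately, as in \cite{yma}, since a joint encoder could compute the product itself. The response length must also be limited, since workers could otherwise return all that they store. We measure it by
\[
\lambda=\frac{w}{L\min(r,t)}.
\]
If each worker returns one $r\times t$ matrix, then $\lambda=\max(r,t)/L$, which is small for tall matrices.

\begin{example}
Split the rows of each matrix into two blocks. In the MatDot code, worker $i$ returns $(\bfA_0+\bfA_1z_i)^T(\bfB_0z_i+\bfB_1)$, where the $z_i$ are distinct. This is the value at $z_i$ of a quadratic whose middle coefficient is $\bfA^T\bfB$. Hence $\gamma_A=\gamma_B=1/2$ and $\tau=3$, although two workers already hold both inputs.
\end{example}

\subsection{Related Work}
Polynomial codes \cite{poly} split both matrices into block-columns and have threshold $k_Ak_B$ for storage fractions $1/k_A$ and $1/k_B$. MatDot codes \cite{matdot} split them into block-rows.

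The closest earlier work is \cite{yma}. Its model has parameters $(p,m,m')$: a worker stores arbitrary encodings $\tilde\bfA_i\in\F^{(L/p)\times(r/m)}$ and $\tilde\bfB_i\in\F^{(L/p)\times(t/m')}$ and returns $\tilde\bfA_i^T\tilde\bfB_i$. The entangled polynomial code of \cite{yma} has threshold $pmm'+p-1$. When $m=1$ or $m'=1$, this is shown there to be optimal among linear codes, in which a worker gets one scalar combination of the blocks of a fixed grid and decoding is linear. Over finite fields it is shown to be within a factor of two of the optimum over all codes. The linear statement is akin to the Singleton bound for products of codes \cite{rand}. We know of no later improvement for general codes. Subsequent work has addressed approximate recovery \cite{jeong}, numerical stability \cite{fc,rt} and longer matrix chains \cite{gv}, among other topics.

The work of \cite{dr} concerns sparsity and partial stragglers with block-column splitting, and does not treat the present question. We take its main device, a partition whose size is a least common multiple, with several sub-block products per worker. Two steps of our single-straggler converse resemble its proof methods, namely Hall's condition and reduction to a block-diagonal configuration. There they establish decodability, whereas here they yield an impossibility result. Other borrowed ideas are credited where they are used.

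\subsection{Summary of Contributions}
\begin{itemize}
\item We construct a code with threshold $k_A+k_B-1$ for all $k_A$ and $k_B$ (Theorem \ref{thm:scheme}).
\item For finite fields and $n\geq\tau+2$, we characterize the achievable storage fractions over all schemes as $\lambda\to0$ (Theorem \ref{thm:two}). The error term is explicit and independent of the field.
\item For $n\geq\tau+1$, we prove that $\tau\geq1/\gamma_A+1/\gamma_B-1$ for bilinear workers and linear decoders, over any field and for all dimensions. The bound holds asymptotically for nonlinear decoders over finite fields, and for smooth real schemes (Theorem \ref{thm:one}).
\item We resolve the factor of two for general codes in \cite{yma}. The upper end is exact for tall matrices, and for wide matrices the threshold is within one of the number of workers needed to hold the inputs (Theorem \ref{thm:yma}).
\end{itemize}
Table \ref{tab:conv} places the converses next to the earlier ones.

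\begin{table}[t]
\caption{Lower bounds on $\tau$ for $\gamma_A=\gamma_B=1/k$ and $\tau<n$.}
\label{tab:conv}
\centering\small
\begin{tabular}{llllll}
\toprule
Result & Encoders & Workers & Decoders & Conditions & Bound\\
\midrule
\cite{yma} & one block combination & one product & linear & none & $2k-1$\\
\cite{yma} & arbitrary & one product & arbitrary & finite field & $k$\\
Theorem \ref{thm:two} & arbitrary & arbitrary & arbitrary & finite field, tall, $n\geq\tau+2$ & $2k-1$\\
Theorem \ref{thm:one}(a) & arbitrary & bilinear & linear & none & $2k-1$\\
Theorem \ref{thm:one}(b) & smooth & smooth & smooth & real field, tall & $2k-1$\\
Theorem \ref{thm:one}(c) & arbitrary & bilinear & arbitrary & finite field, tall & $2k-1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prel}
In this section $\F=\F_q$, the matrix $\bfA$ is uniformly random, and entropies have base $q$. We abbreviate $f_i(\bfA)$ to $f_i$ and write $f_S=(f_i)_{i\in S}$. For nonempty $S$, Han's dual total correlation \cite{han} is
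\[
D(f_S)=H(f_S)-\sum_{i\in S}H(f_i\mid f_{S\setminus i}).
\]
It is nonnegative by the chain rule. It bounds the information that survives the loss of any one member of $S$.

\begin{lemma}
\label{lem:han}
Every function $Z$ of $\bfA$ satisfies $H(Z)\leq D(f_S)+\sum_{i\in S}H(Z\mid f_{S\setminus i})$.
\end{lemma}
\begin{proof}
By the chain rule, and since conditioning reduces entropy,
\[
H(f_S\mid Z)\geq\sum_{i\in S}H(f_i\mid f_{S\setminus i},Z)
=\sum_{i\in S}\big[H(f_i\mid f_{S\setminus i})-H(Z\mid f_{S\setminus i})+H(Z\mid f_S)\big].
\]
Substitute this into $H(Z)=H(f_S)-H(f_S\mid Z)+H(Z\mid f_S)$. The term $H(Z\mid f_S)$ is left with coefficient $1-|S|\leq0$.
\end{proof}

In a scheme with threshold $\tau$, the values $f_S$ determine $\bfA$ whenever $|S|\geq\tau$. Indeed, two matrices with the same encodings on $S$ have the same product with every $\bfB$. The next lemma says that, on average, the storage then behaves like a mixture of MDS codes.

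\begin{lemma}
\label{lem:profile}
Fix $N\geq\tau+1$ workers. For $0\leq j\leq\tau$, let $F_j$ be the average of $D(f_S)/(Lr)$ over their subsets $S$ of size $j+1$. There is a random variable $u\in[\tau]$ with $\Pr(u\leq j)=F_j$, and
\begin{equation}
\label{eq:profile}
\gamma_A\geq\frac1\tau+\sum_{j=1}^{\tau-1}\frac{F_j}{j(j+1)}=\E\,\frac1u .
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha_j$ be the average of $H(f_S)/(Lr)$ over subsets of size $j$. Then $\alpha_0=0$, $\alpha_1\leq\gamma_A$ and $\alpha_\tau=\alpha_{\tau+1}=1$. The sequence is concave because entropy is submodular. We have $F_j=(j+1)\alpha_j-j\alpha_{j+1}$, so $F_0=0$, $F_\tau=1$ and
\[
F_j-F_{j-1}=j(2\alpha_j-\alpha_{j-1}-\alpha_{j+1})\geq0.
\]
Thus $u$ exists. Summing $\alpha_j/j-\alpha_{j+1}/(j+1)=F_j/(j(j+1))$ over $1\leq j<\tau$ shows that the middle expression in \eqref{eq:profile} equals $\alpha_1$. The last equality is summation by parts.
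\end{proof}

\section{Overlapping Window Scheme}
\label{sec:scheme}
Let $\gamma_A=1/k_A$ and $\gamma_B=1/k_B$. We cut both matrices into $\Delta=\mathrm{LCM}(k_A,k_B)$ block-rows, so that $\bfA^T\bfB=\sum_h\bfA_h^T\bfB_h$. The blocks of $\bfA$ are grouped into windows of length $k_A$ and those of $\bfB$ into windows of length $k_B$. Each window becomes a polynomial, and only polynomials of overlapping windows are multiplied. Algorithm \ref{alg:window} gives the details.

\begin{algorithm}[t]
\caption{Overlapping window scheme}
\label{alg:window}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{$\bfA$, $\bfB$, integers $k_A,k_B$, and distinct $z_1,\dots,z_n\in\F$.}
Set $\Delta=\mathrm{LCM}(k_A,k_B)$, $\ell_A=\Delta/k_A$, $\ell_B=\Delta/k_B$\;
Split $\bfA$ and $\bfB$ into block-rows $\bfA_h$, $\bfB_h$ for $0\leq h<\Delta$\;
For $0\leq x<\ell_A$, set $I_x=\{xk_A,\dots,(x+1)k_A-1\}$ and $\mathbf P_x(z)=\sum_{h\in I_x}\bfA_hz^{h-xk_A}$\;
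For $0\leq y<\ell_B$, set $J_y=\{yk_B,\dots,(y+1)k_B-1\}$ and $\mathbf R_y(z)=\sum_{h\in J_y}\bfB_hz^{(y+1)k_B-1-h}$\;
\For{$i\gets1$ \KwTo $n$}{
Worker $i$ stores all $\mathbf P_x(z_i)$ and all $\mathbf R_y(z_i)$\;
It returns $\mathbf P_x(z_i)^T\mathbf R_y(z_i)$ for each pair with $I_x\cap J_y\neq\emptyset$\;}
\Output{A scheme with storage fractions $(1/k_A,1/k_B)$.}
\end{algorithm}

\begin{example}
Take $k_A=2$ and $k_B=3$, so that $\Delta=6$. The polynomials are
\begin{gather*}
\mathbf P_0=\bfA_0+\bfA_1z,\qquad \mathbf P_1=\bfA_2+\bfA_3z,\qquad \mathbf P_2=\bfA_4+\bfA_5z,\\
\mathbf R_0=\bfB_0z^2+\bfB_1z+\bfB_2,\qquad \mathbf R_1=\bfB_3z^2+\bfB_4z+\bfB_5 .
\end{gather*}
Writing $[z^c]$ for the coefficient of $z^c$, we have
\[
\bfA^T\bfB=[z^2]\,\mathbf P_0^T\mathbf R_0+[z^0]\,\mathbf P_1^T\mathbf R_0+[z^3]\,\mathbf P_1^T\mathbf R_1+[z^1]\,\mathbf P_2^T\mathbf R_1 .
\]
All four products are cubics, so any four workers suffice.
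\end{example}

\begin{theorem}
\label{thm:scheme}
Suppose that $|\F|\geq n\geq k_A+k_B-1$ and that $\Delta$ divides $L$. Alg. \ref{alg:window} has threshold $k_A+k_B-1$ and response length $(\ell_A+\ell_B-1)rt$.
\end{theorem}
\begin{proof}
A worker stores $\ell_A$ blocks for $\bfA$ and $\ell_B$ blocks for $\bfB$, which meets the storage constraints. The two families of windows share no interior endpoint, so exactly $\ell_A+\ell_B-1$ pairs overlap. Each product $\mathbf P_x^T\mathbf R_y$ has degree at most $k_A+k_B-2$ and can be interpolated from $k_A+k_B-1$ workers. In it, the term $\bfA_h^T\bfB_{h'}$ has exponent $h-h'+c$, where $c=(y+1)k_B-1-xk_A$. The coefficient of $z^c$ is therefore $\sum_{h\in I_x\cap J_y}\bfA_h^T\bfB_h$. These coefficients sum to $\bfA^T\bfB$.
\end{proof}

For $k_A=k_B$ this is the MatDot code. Other storage fractions are reached by mixing.

\begin{definition}
The region $\calR_\tau$ consists of the pairs $(\gamma_A,\gamma_B)$ for which some random variable $u\in[\tau]$ satisfies
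\[
\gamma_A\geq\E\,\frac1u\qquad\text{and}\qquad\gamma_B\geq\E\,\frac1{\tau+1-u}.
\]
\end{definition}

\begin{remark}
\label{rem:mix}
Suppose that the law of $u$ is rational and that $L$ is suitably divisible. Apply Alg. \ref{alg:window} with $(k_A,k_B)=(j,\tau+1-j)$ to a fraction $\Pr(u=j)$ of the rows, for each $j$. This gives threshold $\tau$ and $w\leq\tau^2rt$. Hence a dense subset of $\calR_\tau$ is achievable with $\lambda\to0$ as $L\to\infty$.
\end{remark}

\section{Converse for Two or More Stragglers}
\label{sec:two}
We now show that no scheme does better than this mixture.

\begin{theorem}
\label{thm:two}
Consider any scheme over a finite field with threshold $\tau\leq n-2$. Then
\[
(\gamma_A,\gamma_B+\varepsilon)\in\calR_\tau,\qquad\text{where }\varepsilon=3(\tau+2)^{3/2}\sqrt\lambda .
\]
\end{theorem}

Keep only $N=\tau+2$ workers and divide them into two groups. Roughly speaking, we show that each direction of $\F^L$ must be stored redundantly, either for $\bfA$ in the first group or for $\bfB$ in the second.

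\begin{lemma}
\label{lem:split}
For every partition of $[N]$ into nonempty sets $S$ and $T$,
\[
\frac{D(f_S)}{Lr}+\frac{D(g_T)}{Lt}\geq1-\varepsilon .
\]
\end{lemma}

The proof combines the cut-and-paste argument of communication complexity \cite{kn} with repeated sampling until little new is learned, as in correlation rounding \cite{rtan}.

\begin{proof}
We may assume that $N\lambda\leq1$, since otherwise $\varepsilon>1$. Let $M=\lceil(N\lambda)^{-1/2}\rceil$, so that $N(1/M+MN\lambda)\leq\varepsilon$. Let $y(\bfA,\bfB)\in\F^{Nw}$ be the list of all $N$ responses. Draw $\bfA^1,\dots,\bfA^M$ and $\bfB^1,\dots,\bfB^M$ independently and uniformly. For $i\in S$, $i'\in T$ and $\mu,\nu\in[M]$, define
\begin{align*}
\calA_{i,\mu}&=\{\bfA: f_{S\setminus i}(\bfA)=f_{S\setminus i}(\bfA^\mu),\ y(\bfA,\bfB^\nu)=y(\bfA^\mu,\bfB^\nu)\text{ for all }\nu\},\\
\calB_{i',\nu}&=\{\bfB: g_{T\setminus i'}(\bfB)=g_{T\setminus i'}(\bfB^\nu),\ y(\bfA^\mu,\bfB)=y(\bfA^\mu,\bfB^\nu)\text{ for all }\mu\}.
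\end{align*}

{\bf Orthogonality:} Take $\bfA\in\calA_{i,\mu}$ and $\bfB\in\calB_{i',\nu}$. By definition, all responses agree on the three inputs $(\bfA^\mu,\bfB^\nu)$, $(\bfA,\bfB^\nu)$ and $(\bfA^\mu,\bfB)$. Now consider the input $(\bfA,\bfB)$. A worker in $S\setminus i$ stores the same data as for $(\bfA^\mu,\bfB)$, and a worker in $T\setminus i'$ stores the same data as for $(\bfA,\bfB^\nu)$. These $\tau$ workers therefore respond identically to all four inputs. The four products are equal, which gives
\begin{equation}
\label{eq:orth}
(\bfA-\bfA^\mu)^T(\bfB-\bfB^\nu)=0 .
\end{equation}
Let $V_\mu\subseteq\F^L$ be spanned by the columns of all $\bfA-\bfA^\mu$ with $\bfA\in\bigcup_{i\in S}\calA_{i,\mu}$, and let $V=\sum_\mu V_\mu$. Define $W$ in the same way from the sets $\calB_{i',\nu}$. By \eqref{eq:orth}, $V$ and $W$ are orthogonal, so
\begin{equation}
\label{eq:VW}
\dim V+\dim W\leq L .
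\end{equation}

{\bf The last sample adds little:} Let $V'=\sum_{\mu<M}V_\mu$. The loss in dimension when $V_\mu$ is omitted from the sum $V$ is at most $\dim\sum_{\mu'\leq\mu}V_{\mu'}-\dim\sum_{\mu'<\mu}V_{\mu'}$. These $M$ losses thus total at most $L$. By symmetry they have equal expectations, and hence
\begin{equation}
\label{eq:last}
\E(\dim V-\dim V')\leq L/M .
\end{equation}

{\bf Entropy:} Let $\Omega$ be the list of all samples other than $\bfA^M$. It determines $V'$ and is independent of $\bfA^M$. Let $Z$ be $\bfA^M$ with its columns reduced modulo $V'$. Then
\[
H(Z\mid\Omega)=r\,\E(L-\dim V')\geq r(L-\E\dim V).
\]
Fix $i\in S$. The variables $\Omega$ and $f_{S\setminus i}(\bfA^M)$, together with the $MNw$ symbols $y(\bfA^M,\bfB^\nu)$, determine the set $\calA_{i,M}$, which contains $\bfA^M$. Let $V''$ be spanned by $V'$ and the columns of all differences of members of this set. Then $V''$ is determined by the same variables, $V''\subseteq V$, and at most $q^{r(\dim V''-\dim V')}$ values of $Z$ remain possible. By \eqref{eq:last},
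\[
H\big(Z\mid\Omega,f_{S\setminus i}(\bfA^M)\big)\leq MNw+rL/M .
\]
Apply Lemma \ref{lem:han} for each value of $\Omega$, average, and divide by $Lr$. This gives
\[
1-\frac{\E\dim V}{L}\leq\frac{D(f_S)}{Lr}+|S|\Big(\frac1M+MN\lambda\Big).
\]
The same inequality holds with $W$, $D(g_T)/(Lt)$ and $|T|$. Adding the two and using \eqref{eq:VW} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $F_j$ and $u$ be as in Lemma \ref{lem:profile}, and let $G_j$ be the corresponding averages for $\bfB$. That lemma gives $\gamma_A\geq\E(1/u)$. For $1\leq j<\tau$, average Lemma \ref{lem:split} over all partitions with $|T|=j+1$ and $|S|=\tau-j+1$. We obtain
\[
G_j\geq1-F_{\tau-j}-\varepsilon=\Pr(\tau+1-u\leq j)-\varepsilon .
\]
Insert this into \eqref{eq:profile} for $\bfB$. Since $\sum_j1/(j(j+1))\leq1$, we get $\gamma_B\geq\E(1/(\tau+1-u))-\varepsilon$.
\end{proof}

By Remark \ref{rem:mix}, $\calR_\tau$ is therefore the exact limiting storage region when $|\F|\geq n\geq\tau+2$. For unit fractions the error term disappears.

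\begin{corollary}
\label{cor:two}
Let $\F$ be finite, $k=k_A+k_B$ and $n\geq k$. If $L\min(r,t)\geq9k^7w$, then every scheme with storage fractions $(1/k_A,1/k_B)$ has $\tau\geq k_A+k_B-1$.
\end{corollary}
\begin{proof}
Otherwise the scheme also has threshold $k-2$, and Theorem \ref{thm:two} applies with $\varepsilon\leq k^{-2}$. Jensen's inequality gives $\E u\geq k_A$, so $1\leq k-1-\E u\leq k_B-1$. It also gives $1/k_B+\varepsilon\geq1/(k-1-\E u)\geq1/(k_B-1)$. Thus $\varepsilon\geq1/(k_B(k_B-1))>k^{-2}$, a contradiction.
\end{proof}

\section{Converse for a Single Straggler}
\label{sec:one}
The assumption $n\geq\tau+2$ in Theorem \ref{thm:two} cannot be dropped.

\begin{example}
\label{ex:three}
Take $n=3$, split the rows into three blocks, and give worker $i$ all blocks except the $i$-th. Each worker returns its two block products. Then $\tau=2$ and $\gamma_A=\gamma_B=2/3$, whereas $\calR_2$ requires $\gamma_A+\gamma_B\geq3/2$.
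\end{example}

The following bound holds as soon as one straggler is tolerated. It is met with equality by Alg. \ref{alg:window} and by Example \ref{ex:three}.

\begin{theorem}
\label{thm:one}
A scheme with threshold $\tau<n$ satisfies
\[
\tau+1\geq(1-\varepsilon)\Big(\frac1{\gamma_A}+\frac1{\gamma_B}\Big)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] The field is arbitrary, the workers are bilinear, the decoders are linear, and $\varepsilon=0$.
\item[(b)] The field is $\mathbb R$, all functions in Definition \ref{def:scheme} are twice continuously differentiable, and $\varepsilon=(\tau+1)w/(L\max(r,t))$.
\item[(c)] The field is $\F_q$, the workers are bilinear, $\varepsilon>0$ is arbitrary, and $L\geq L_0(\varepsilon,q,\tau,r,t,w)$.
\end{itemize}
\end{theorem}

For storage fractions $(1/k_A,1/k_B)$, the theorem gives $\tau\geq k_A+k_B-1$ whenever $\varepsilon<1/(k_A+k_B)$. In case (b), the condition $L\max(r,t)\geq(k_A+k_B)^2w$ is enough for this conclusion.

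All three cases reduce to one statement about bilinear forms. Hall's condition for a matrix limits the size of its zero blocks. We use the version for a family of forms, in which a zero block is a pair of subspaces on which the whole family vanishes. The chain of extremal zero blocks below is the Dulmage--Mendelsohn, or Harder--Narasimhan, decomposition of the family \cite{dm,hh}. We prove what we need of it.

\begin{lemma}
\label{lem:core}
Let $\Phi$ be a bilinear form of rank $\rho\geq1$ on $X\times Y$. For $i\in[N]$, let $U_i:X\to X_i$ and $V_i:Y\to Y_i$ be linear maps of finite-dimensional spaces. Suppose that for each $e\in[N]$ there are bilinear forms $M_i^e$ on $X_i\times Y_i$ with
\[
M_e^e=0\qquad\text{and}\qquad\Phi(x,y)=\sum_{i}M_i^e(U_ix,V_iy).
\]
Then $a=\sum_i\dim X_i$ and $b=\sum_i\dim Y_i$ satisfy $\rho/a+\rho/b\leq1$.
\end{lemma}
\begin{proof}
After passing to subspaces, we may assume that $\dim X=\dim Y=\rho$ and that $\Phi$ is nondegenerate. The maps $U_i$ then embed $X$ in $\calX=\bigoplus_iX_i$, and the maps $V_i$ embed $Y$ in $\calY=\bigoplus_iY_i$. Let $M^e=\bigoplus_iM_i^e$, a form on $\calX\times\calY$ that restricts to $\Phi$.

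Call a pair of subspaces $P\subseteq\calX$, $Q\subseteq\calY$ \emph{null} if every difference $M^e-M^{e'}$ vanishes on $P\times Q$. Call it \emph{strongly null} if every $M^e$ vanishes there. The pair $(X,Y)$ is null.

{\bf Reduction to block-diagonal pairs:} For each null pair $(P,Q)$ there is a strongly null pair with the same dimensions. To see this, let $P^{(i)}$ consist of the $i$-th components of those $x\in P$ whose later components are zero. Let $Q^{(i)}$ consist of the $i$-th components of those $y\in Q$ whose earlier components are zero. Then $\sum_i\dim P^{(i)}=\dim P$ and $\sum_i\dim Q^{(i)}=\dim Q$. For such $x$ and $y$, only block $i$ contributes to the forms. Since $M_i^i=0$,
\[
M_i^e(x_i,y_i)=(M^e-M^i)(x,y)=0 .
\]
Hence $(\bigoplus_iP^{(i)},\bigoplus_iQ^{(i)})$ is strongly null.

{\bf The extremal chain:} For $\theta>0$, let $\phi(\theta)$ be the maximum of $\dim P+\theta\dim Q$ over null pairs. Suppose that $(P,Q)$ is optimal at $\theta$ and $(P',Q')$ is optimal at $\theta'<\theta$. Put
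\[
d_P=\dim P-\dim(P\cap P'),\qquad d_Q=\dim Q'-\dim(Q\cap Q').
\]
The pairs $(P\cap P',Q+Q')$ and $(P+P',Q\cap Q')$ are null. Comparing the first with $(P,Q)$ and the second with $(P',Q')$ gives $\theta d_Q\leq d_P\leq\theta'd_Q$. Thus $d_P=d_Q=0$, that is, $P\subseteq P'$ and $Q\supseteq Q'$.

The function $\phi$ is convex and piecewise linear. Let its breakpoints be $\theta_1>\dots>\theta_m$. At an interior point of each linear piece, choose an optimal pair that is strongly null. This pair is optimal on the whole piece, including its endpoints. Listing the pairs by decreasing $\theta$ gives chains
\[
P_0\subseteq\dots\subseteq P_m,\qquad Q_0\supseteq\dots\supseteq Q_m,
\]
where both $(P_{j-1},Q_{j-1})$ and $(P_j,Q_j)$ are optimal at $\theta_j$. Since $(0,\calY)$ and $(\calX,0)$ are null, we have $Q_0=\calY$ and $P_m=\calX$. By strong nullity, $\Phi$ vanishes on $(X\cap P_j)\times(Y\cap Q_j)$. As $\Phi$ is nondegenerate,
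\begin{equation}
\label{eq:tri}
\dim(X\cap P_j)+\dim(Y\cap Q_j)\leq\rho\qquad(0\leq j\leq m).
\end{equation}
In particular, $X\cap P_0=0$, $Y\cap Q_m=0$ and $m\geq1$.

{\bf Counting:} For $j\in[m]$, set
\[
\xi_j=\dim(X\cap P_j)-\dim(X\cap P_{j-1}),\qquad
\zeta_j=\dim(Y\cap Q_{j-1})-\dim(Y\cap Q_j).
\]
Both sequences are nonnegative and sum to $\rho$. The pair
\[
\big(P_{j-1}+(X\cap P_j),\ Q_j+(Y\cap Q_{j-1})\big)
\]
is null, because $(P_{j-1},Q_{j-1})$, $(P_j,Q_j)$ and $(X,Y)$ are null. Its dimensions are $\dim P_{j-1}+\xi_j$ and $\dim Q_j+\zeta_j$. Comparing it with the two optimal pairs at $\theta_j$ yields
\[
\xi_j+\theta_j\zeta_j\leq\dim P_j-\dim P_{j-1},\qquad
\xi_j/\theta_j+\zeta_j\leq\dim Q_{j-1}-\dim Q_j .
\]
Summing over $j$ gives $a-\rho\geq\sum_j\theta_j\zeta_j$ and $b-\rho\geq\sum_j\xi_j/\theta_j$.

Inequality \eqref{eq:tri} says that $\xi_1+\dots+\xi_j\leq\zeta_1+\dots+\zeta_j$ for all $j$. Since $\theta_j$ decreases, summation by parts gives $\sum_j\theta_j\zeta_j\geq\sum_j\theta_j\xi_j$. By the Cauchy--Schwarz inequality,
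\[
(a-\rho)(b-\rho)\geq\Big(\sum_j\theta_j\xi_j\Big)\Big(\sum_j\xi_j/\theta_j\Big)\geq\rho^2 .
\]
This is equivalent to $\rho/a+\rho/b\leq1$.
\end{proof}

\begin{lemma}
\label{lem:matrix}
Let $E$ and $E'$ be finite-dimensional spaces. Let $U_0:E\to\F^{L\times r}$ and $V_0:E'\to\F^{L\times t}$ be linear maps whose images have codimensions at most $\varepsilon_ALr$ and $\varepsilon_BLt$. For $i\in[N]$, let $U_i$ and $V_i$ be linear maps on $E$ and $E'$, of ranks at most $\gamma_ALr$ and $\gamma_BLt$. Suppose that for each $e\in[N]$, every entry of $(U_0x)^T(V_0y)$ is a sum over $i\in[N]\setminus e$ of bilinear forms in $(U_ix,V_iy)$. Then
\[
N\geq(1-\varepsilon_A-\varepsilon_B)(1/\gamma_A+1/\gamma_B).
\]
\end{lemma}
\begin{proof}
Assume that $\varepsilon_A+\varepsilon_B<1$. On $E^t\times(E')^r$ define
\[
\Phi\big((x_1,\dots,x_t),(y_1,\dots,y_r)\big)=\sum_{j\in[r]}\sum_{l\in[t]}\big[(U_0x_l)^T(V_0y_j)\big]_{j,l}.
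\]
This pairs column $j$ of $U_0x_l$ with column $l$ of $V_0y_j$, so each column is used exactly once. It is thus pulled back from a nondegenerate form on spaces of dimension $Lrt$, and its rank is at least $(1-\varepsilon_A-\varepsilon_B)Lrt$. Apply Lemma \ref{lem:core} with $t$ copies of each $U_i$ and $r$ copies of each $V_i$, noting that $a\leq N\gamma_ALrt$ and $b\leq N\gamma_BLrt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Keep $N=\tau+1$ workers, so that any one of them can be omitted.

(a) Let $E$ be spanned by the vectors $(\bfA,f_1(\bfA),\dots,f_N(\bfA))$, and define $E'$ likewise from $\bfB$ and the $g_i$. Let $U_i$ and $V_i$ be the projections onto the components. Each decoding identity is bilinear in these vectors, so it extends to $E\times E'$. Lemma \ref{lem:matrix} applies with $\varepsilon_A=\varepsilon_B=0$.

(b) By symmetry assume that $r\geq t$. Fix an input $(\bfA^\circ,\bfB^\circ)$, and let $U_i$ and $V_i$ be the derivatives of $f_i$ and $g_i$ there. Let $E\subseteq\mathbb R^{L\times r}$ be the kernel of the derivative of the $Nw$ response symbols with respect to $\bfA$. Its codimension is at most $Nw$. Let $E'=\mathbb R^{L\times t}$, and let $U_0$ and $V_0$ be the inclusions.

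For $x\in E$ and $y\in E'$, evaluate a decoding identity at $(\bfA^\circ+\sigma x,\bfB^\circ+\sigma'y)$ and apply $\partial_\sigma\partial_{\sigma'}$ at the origin. The product contributes $x^Ty$. The term containing the second derivative of the decoder vanishes, because $x\in E$. The remaining term is linear in the mixed derivatives of the responses, and that of worker $i$ is bilinear in $(U_ix,V_iy)$. Lemma \ref{lem:matrix} applies with $\varepsilon_A=Nw/(Lr)$ and $\varepsilon_B=0$.

(c) This case is proved in Appendix \ref{app:finite}.
\end{proof}

\section{Comparisons}
\label{sec:comp}
We return to the model of \cite{yma} with $m'=1$, the case $m=1$ being symmetric. Here $\gamma_A=1/(pm)$, $\gamma_B=1/p$ and $w=rt/m$, and the workers are bilinear. Over a finite field, $\tau\geq pm$ because $\tau$ workers determine $\bfA$. The entangled polynomial code gives $pm+p-1$.

\begin{theorem}
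\label{thm:yma}
Let $\F$ be finite, $p\geq2$ and $|\F|\geq n\geq pm+p-1$. Let $\tau^*$ be the least threshold in the model of \cite{yma} with parameters $(p,m,1)$, over all encoders and decoders.
\begin{itemize}
\item[(a)] If $L$ is large enough in terms of the other parameters, then $\tau^*=pm+p-1$. For $n\geq pm+p$, it suffices that $L\geq9(pm+p)^7\max(r,t)$.
\item[(b)] If $r/m$ and $t$ are both at least $(pm+1)L/p$, then $\tau^*\leq pm+1$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The upper bound is the code of \cite{yma}. The lower bound is Corollary \ref{cor:two} when $n\geq pm+p$, and Theorem \ref{thm:one}(c) when $n=pm+p-1$.

(b) Put $d=L/p$ and $\tau=pm+1$. Let $\tilde\bfA_i=[\mathbf I_d\ \ \mathbf X_i]$ and $\tilde\bfB_i=[\mathbf I_d\ \ \mathbf Y_i]$. The response $\tilde\bfA_i^T\tilde\bfB_i$ contains $\mathbf X_i^T$ and $\mathbf Y_i$ as blocks. The hypothesis gives $\tau d(r/m-d)\geq Lr$ and $\tau d(t-d)\geq Lt$. We can therefore take $\mathbf X_i$ and $\mathbf Y_i$ to be the $i$-th shares of the zero-padded entries of $\bfA$ and $\bfB$ under an $(n,\tau)$ Reed--Solomon code. From any $\tau$ responses the master recovers both matrices and multiplies them.
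\end{proof}

The scheme in (b) leaves the multiplication to the master and has no practical use. Its role is to show that the tallness assumption is needed.

Table \ref{tab:num} lists thresholds under storage constraints alone. When $k_A\neq k_B$, Alg. \ref{alg:window} pays for its threshold by returning $\ell_A+\ell_B-1$ matrices of size $r\times t$, so the table is not a comparison at equal communication.

\begin{table}[t]
\caption{Thresholds for storage fractions at most $(1/k_A,1/k_B)$. The entangled polynomial code is optimized over $pm\geq k_A$ and $pm'\geq k_B$.}
\label{tab:num}
\centering\small
\begin{tabular}{ccccc}
\toprule
$(k_A,k_B)$ & Polynomial \cite{poly} & Entangled \cite{yma} & Counting bound & Optimum for tall matrices\\
\midrule
$(4,4)$ & 16 & 7 & 4 & 7\\
$(4,5)$ & 20 & 9 & 5 & 8\\
$(6,10)$ & 60 & 17 & 10 & 15\\
$(10,15)$ & 150 & 29 & 15 & 24\\
\bottomrule
\end{tabular}
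\end{table}

\section{Conclusions and Future Work}
\label{sec:conc}
For tall matrices, the optimal threshold under storage fractions $1/k_A$ and $1/k_B$ is $k_A+k_B-1$. Fine partitioning attains it in all cases, and nonlinear codes do not improve on it in the settings of Theorems \ref{thm:two} and \ref{thm:one}. In particular, the factor of two in the MatDot threshold is unavoidable there.

Some cases remain open. With exactly one straggler over a finite field, our proof needs bilinear workers and a very large $L_0$. We have not located the aspect ratio at which the threshold moves between the two values in Theorem \ref{thm:yma}. Finally, when $m,m'\geq2$, the model of \cite{yma} also limits computation and communication. Our results give $\tau\geq p(m+m')-1$ there for tall matrices, but do not determine the threshold.

\appendices
\section{Proof of Theorem \ref{thm:one}(c)}
\label{app:finite}
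We may assume that $q$ is prime. Otherwise, write the entries of $\bfA$ in a basis over the prime field, and those of $\bfB$ in the dual basis under the trace. The trace of each entry of $\bfA^T\bfB$ is then an ordinary dot product. This gives a scheme over the prime field with bilinear workers and the same storage fractions, in which $L$ and $w$ are multiplied by the degree of the extension.

Let $\chi(c)=e^{2\pi\sqrt{-1}\,c/q}$. For a distribution $\mu$ on a space $E$ and a functional $\xi\in E^*$, put $\hat\mu(\xi)=\E_{x\sim\mu}\chi(\xi(x))$. Call $\mu$ \emph{$\eta$-spread} if every affine subspace of $E$ of codimension $c$ has mass at most $q^{-\eta c}$. The following lemma is proved in Appendix \ref{app:spec}.

\begin{lemma}
\label{lem:spec}
Fix a prime $q$ and $\eta,\delta\in(0,1)$, and let $d$ be sufficiently large. If $\mu$ is $\eta$-spread on a space of dimension at most $d$, then at most $q^{\eta^2d}$ functionals satisfy $|\hat\mu(\xi)|\geq\delta$.
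\end{lemma}

Let $N=\tau+1$ and $d=(N+1)L\max(r,t)$, and fix a small $\eta>0$. After padding with zeros, regard $\mathsf x(\bfA)=(\bfA,f_1(\bfA),\dots,f_N(\bfA))$ as a vector in $\F^d$. Define $\mathsf y(\bfB)$ in the same way. Let $U_i$ and $V_i$, for $0\leq i\leq N$, be the projections onto the components.

{\bf Passing to spread distributions:} For uniform $\bfA$, choose an affine subspace $x_0+E$ that maximizes
\[
q^{-\eta\dim E}\Pr\big(\mathsf x(\bfA)\in x_0+E\big).
\]
Let $\mu$ be the law of $\mathsf x(\bfA)-x_0$ conditioned on this event. By maximality, $\mu$ is $\eta$-spread on $E$. Comparison with $\F^d$ shows that the event has probability at least $q^{-\eta d}$. As $\bfA$ is uniform, $U_0E$ has codimension at most $\eta d$. Choose $y_0+E'$ and $\nu$ for $\bfB$ in the same way.

{\bf Linearizing a decoder:} Fix an omitted worker $e$ and an entry of the product. This entry is a bilinear form $Z_0$ in $(\mathsf x,\mathsf y)$. The other workers return a list $Z$ of $\tau w$ bilinear forms. On all inputs, $\chi(Z_0)=\psi(Z)$ for some function $\psi$ of modulus one on $\F^{\tau w}$. The absolute values of the Fourier coefficients of $\psi$ sum to at most $q^{\tau w/2}$. Expanding $\psi$ in the identity $\psi(Z)\chi(-Z_0)=1$, we find $c\in\F^{\tau w}$ such that $\Gamma=c\cdot Z-Z_0$ satisfies
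\[
\big|\E_{x\sim\mu,\,y\sim\nu}\,\chi\big(\Gamma(x_0+x,y_0+y)\big)\big|\geq q^{-\tau w/2}=:2\delta .
\]
Let $\xi_y\in E^*$ be the functional $x\mapsto\Gamma(x,y_0+y)$. Then $\E_y|\hat\mu(\xi_y)|\geq2\delta$, so $|\hat\mu(\xi_y)|\geq\delta$ with probability at least $\delta$. The fibers of $y\mapsto\xi_y$ are affine subspaces of $E'$ of codimension $R$, where $R$ is the rank of $\Gamma$ on $E\times E'$. Since $\nu$ is $\eta$-spread, Lemma \ref{lem:spec} gives $\delta\leq q^{\eta^2d-\eta R}$. Hence $R\leq2\eta d$ for large $L$.

{\bf Removing the errors:} There are $Nrt$ such forms $\Gamma$, one for each omitted worker and each entry. Let $E_0\subseteq E$ be the intersection of their left kernels on $E\times E'$. It has codimension at most $2Nrt\eta d$ in $E$. On $E_0\times E'$ each identity $Z_0=c\cdot Z$ holds exactly. Lemma \ref{lem:matrix} therefore applies with
\[
\varepsilon_A=\frac{(1+2Nrt)\eta d}{Lr},\qquad\varepsilon_B=\frac{\eta d}{Lt}.
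\]
The ratio $d/L$ does not depend on $L$. We can thus choose $\eta$ so that $\varepsilon_A+\varepsilon_B\leq\varepsilon$, and then choose $L_0$. \qed

\section{Proof of Lemma \ref{lem:spec}}
\label{app:spec}
The argument follows the approximate duality method of Ben-Sasson, Lovett and Ron-Zewi \cite{blr}. We use two known theorems about a nonempty subset $S$ of a finite vector space over $\F_q$, with $q$ prime and $K\geq1$.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers theorem} \cite{tv}. If $\xi_1-\xi_2=\xi_3-\xi_4$ has at least $|S|^3/K$ solutions in $S$, then some $S'\subseteq S$ has $|S'|\geq(2K)^{-C_0}|S|$ and $|S'+S'|\leq(2K)^{C_0}|S'|$. Here $C_0$ is an absolute constant.
\item \emph{Polynomial Freiman--Ruzsa theorem} \cite{ggmt}. If $|S+S|\leq K|S|$, then $S$ is covered by at most $(2K)^{C_1}$ cosets of a subspace of size at most $|S|$. Here $C_1$ depends only on $q$.
\end{itemize}
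Together they give a constant $C=C(q)$ with the following property. Under the first hypothesis, there is a subspace $W$ with $|W|\leq|S|$, one of whose cosets contains at least $(2K)^{-C}|S|$ elements of $S$.

Fix an integer $J>2(2C+1)/\eta^3$. Put $\delta_0=\delta$, $\delta_{j+1}=\delta_j^2/2$ and $S_j=\{\xi:|\hat\mu(\xi)|\geq\delta_j\}$. These sets increase with $j$, contain $0$, and have size at most $q^d$. So some $j<J$ satisfies $|S_{j+1}|\leq q^{d/J}|S_j|$.

Choose numbers $c_\xi$ of modulus one with $c_\xi\hat\mu(\xi)=|\hat\mu(\xi)|$. By the Cauchy--Schwarz inequality,
\[
\delta_j^2|S_j|^2\leq\E_{x\sim\mu}\Big|\sum_{\xi\in S_j}c_\xi\chi(\xi(x))\Big|^2\leq\sum_{\xi,\xi'\in S_j}|\hat\mu(\xi-\xi')| .
\]
Hence at least $\delta_{j+1}|S_j|^2$ pairs have their difference in $S_{j+1}$. By Cauchy--Schwarz again, $\xi_1-\xi_2=\xi_3-\xi_4$ has at least $\delta_{j+1}^2|S_j|^4/|S_{j+1}|\geq|S_j|^3/K$ solutions in $S_j$, where $K=\delta_J^{-2}q^{d/J}$.

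Let $\xi_0+W$ be the resulting coset. Then $|S_j|\leq(2K)^C|W|$. For independent $x,x'\sim\mu$, orthogonality of characters gives
\[
\delta_J^2(2K)^{-C}|W|\leq\sum_{\xi\in\xi_0+W}|\hat\mu(\xi)|^2\leq|W|\Pr(x-x'\in W^\perp)\leq|W|^{1-\eta}.
\]
The last step holds because $\mu$ is $\eta$-spread and $W^\perp$ has codimension $\dim W$. Thus $|W|\leq(2K)^{(C+1)/\eta}$, and
\[
|S_0|\leq|S_j|\leq(2K)^{(2C+1)/\eta}\leq(2\delta_J^{-2})^{(2C+1)/\eta}\,q^{\eta^2d/2}.
\]
This is at most $q^{\eta^2d}$ for large $d$. \qed

\end{document}
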